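\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\init}{\operatorname{in}}
\def\LL{{\mathcal L}}
\def\CC{{\mathcal C}}
\def\UU{{\mathcal U}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\xx{{\bf x}}
\def\aa{{\bf a}}
\def\bb{{\bf b}}
\def\ee{{\bf e}}
\def\rr{{\bf r}}
\def\mm{{\bf m}}
\def\ttt{{\bf t}}
\def\vv{{\bf v}}
\def\<{{\langle}}
\def\>{{\rangle}}

\begin{document}
\title{Recognizing initial ideals of lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

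\begin{abstract}
The problem of characterizing the monomial ideals which are initial ideals
of lattice ideals has an algorithmic solution in Krull dimension at most
two, and in no higher dimension. In dimension two it reduces to Presburger
arithmetic. In dimension three, every recursively enumerable set of
positive integers is the set of exponents $N$ for which an ideal
$J+v^NJ'$ is an initial ideal of a lattice ideal. These ideals are
Cohen-Macaulay and lie in a fixed polynomial ring. Both results also hold
for toric ideals.
\end{abstract}

\maketitle

\section{Realizable Monomial Ideals}

Let $\LL$ be a sublattice of $\ZZ^n$ with $\LL\cap\NN^n=\{0\}$, and let
$I_\LL=\<\xx^\aa-\xx^\bb \mid \aa-\bb\in\LL\>$ be its {\it lattice ideal}
in the polynomial ring $S=k[x_1,\ldots,x_n]$ over a field $k$. We set
$G:=\ZZ^n/\LL$. The {\it degree} $\bar\gamma\in G$ of a monomial $\gamma$
is the class of its exponent vector. The ideal $I_\LL$ is {\it toric} if
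$G$ is torsion free.

\begin{dfn}
The lattice $\LL$ {\it realizes} a monomial ideal $M\subset S$ if
$M=\init(I_\LL)$ for some term order. We call $M$ {\it realizable} if such
a lattice exists.
\end{dfn}

This property does not depend on $k$. By the {\it dimension} of $M$ we
mean $\dim S/M$; it equals the rank of $G$ when $\LL$ realizes $M$.

Miller, Sturmfels and Yanagawa \cite[\S 3]{MSY} singled out the
characterization of realizable ideals as an important problem. The known
results are necessary conditions. The radical of a realizable ideal comes
from a regular triangulation \cite{Stu,SWZ}, and its associated primes
occur in saturated chains, by a theorem of Ho\c{s}ten and Thomas
\cite{HT}. A further condition, that some associated prime has codimension
equal to the projective dimension, was proposed in
\cite[Conjecture~3.4]{MSY}. It fails for an example of Matusevich; see
\cite[\S 3]{OT}.

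If a positive grading of $S$ is prescribed, then the generators of $M$
have finitely many possible trailing terms, and the problem is finite. In
general $M$ does not bound the trailing terms.

\begin{exmp}
The ideal $\<x_1x_3\>$ is an initial ideal of the toric ideal
$\<x_1x_3-x_2^c\>$ for every $c\geq1$.
\end{exmp}

Our main result determines the dimensions in which an effective
characterization exists.

\begin{thm}\label{main}
Let $d$ be a positive integer. There is an algorithm which decides whether
a monomial ideal of dimension $d$ is realizable if and only if $d\leq2$.
The same holds for realizability by toric ideals.
\end{thm}

The algorithm rests on an explicit criterion, Theorem~\ref{criterion}. The
negative half holds in the following strong form, in which only one
exponent varies.

\begin{thm}\label{universal}
Let $R$ be a recursively enumerable set of positive integers. There are
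monomial ideals $J,J'$ in a polynomial ring $S$, and a variable $v$ of
$S$, such that $M_N:=J+v^NJ'$ is Cohen-Macaulay of dimension three for all
$N\geq1$, and the following are equivalent.

(a) $N\in R$.

(b) $M_N$ is an initial ideal of a toric ideal.

(c) $M_N$ is realizable.

\noindent The equivalence persists when new variables are adjoined to $S$.
\end{thm}

The ideals $M_N$ all have the same associated primes, and none of these is
embedded. Moreover, no effective list of obstructions can tell which of
them are realizable:

\begin{cor}
Suppose that $R$ is undecidable. Then no algorithm lists the
non-realizable ideals $M_N$. For no computable function $F$ is every
realizable $M_N$ realized by a lattice having a basis with entries of
absolute value at most $F(N)$.
\end{cor}

\begin{proof}
The finitely many initial ideals of a given lattice ideal can be computed,
so the realizable $M_N$ can be listed. A list of the others, or a bound
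$F$, would therefore decide membership in $R$.
\end{proof}

\begin{rem}
The standard monomials of a toric initial ideal are the optimal solutions
of a family of integer programs
$\min\{\omega\cdot\aa \mid A\aa=\bb,\ \aa\in\NN^n\}$ with varying $\bb$
\cite[Chapter~5]{Stu}. So the sets of optimal solutions can be recognized
for programs with two equations, but not for programs with three.
\end{rem}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}:
for each recursively enumerable $R$ there is an integer polynomial $P$
such that $N\in R$ if and only if $P(N,t_1,\ldots,t_r)$ has an integer
zero. Geometric encodings of arithmetic go back to von Staudt. They
underlie Mn\"ev's universality theorem \cite{Mn} and Sturmfels' work on
rational polytopes \cite{Stu0}. For a different undecidable problem about
polynomial ideals see \cite{BHK}. On the positive side we use the
decidability of the first-order theories of $(\ZZ,+,<)$, due to
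Presburger, and of the ordered field $\RR$, due to Tarski.

As in \cite{MSY}, let $V(M)$ be the simplicial complex of those sets of
variables which support no monomial of $M$. For a face $\tau$ let
$O_\tau(M)$ be the set of monomials $\gamma$ in the variables outside
$\tau$ such that $\gamma\cdot k[\tau]$ contains no monomial of $M$. We
write $\ZZ\tau\subset G$ for the subgroup generated by the degrees of the
variables in $\tau$. The next lemma is well known \cite{HT,Stu,SWZ}.

\begin{lem}\label{basic}
Suppose that $\LL$ realizes $M$.

(a) Every monomial has the same degree as exactly one standard monomial.

(b) $V(M)$ triangulates the pointed cone spanned by
$\bar x_1,\ldots,\bar x_n$ in $G\otimes\RR$.

(c) For every face $\tau$, the set $O_\tau(M)$ maps bijectively onto the
image of $\NN^n$ in $G/\ZZ\tau$. If $\tau$ is a facet, then
$\#O_\tau(M)=[G:\ZZ\tau]$.
\end{lem}

\begin{proof}
Part (a) holds because standard monomials are a basis of $S/I_\LL$. Choose
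a weight $\omega$ for which each standard monomial is the unique cheapest
monomial of its degree. Clearing denominators, we see that $\tau$ is a
face if and only if every nonnegative rational vector supported on $\tau$
is the unique optimum of the corresponding linear program. So $V(M)$ is
the regular triangulation defined by $\omega$. For each face $\tau$ there
is then a linear form $y$ on $G\otimes \RR$ such that the reduced weight
$\omega_i-y(\bar x_i)$ is zero on $\tau$ and positive elsewhere. Among the
monomials outside $\tau$ in a given class modulo $\ZZ\tau$, one of least
reduced weight lies in $O_\tau(M)$. Two elements of $O_\tau(M)$ in the
same class would have standard multiples of equal degree, so they
coincide.
\end{proof}

\section{Arithmetic on the Sides of a Cone}

In this section we encode a Diophantine equation by linear equations on
the sides of a three-dimensional cone. Fix $m\geq3$, and consider the disk
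with vertices $v,u_0,\ldots,u_m$ and triangles
$\sigma_j=\{v,u_{j-1},u_j\}$ for $1\leq j\leq m$. Its boundary edges,
which we call {\it sides}, are
$$
\rho_0=\{v,u_0\},\qquad \rho_j=\{u_{j-1},u_j\}\ \ (1\leq j\leq m),\qquad
\rho_{m+1}=\{u_m,v\}.
$$
The side $\rho_j$ lies in one triangle, whose third vertex we denote by
$w_j$. Thus $w_0=u_1$ and $w_{m+1}=u_{m-1}$, while $w_j=v$ otherwise.

\begin{dfn}
A {\it frame} identifies the vertices with vectors in a three-dimensional
$\QQ$-vector space so that each $\sigma_j$ is a basis. For
$0\leq j\leq m+1$ the {\it height} $h_j$ is the linear form which vanishes
on $\rho_j$ and satisfies $h_j(w_j)=1$.
\end{dfn}

\begin{exmp}\label{standard}
Given integers $0=s_1<s_2<\cdots<s_m$, the {\it standard frame} with these
{\it slopes} is
$$
v=(0,0,1),\qquad u_i=(1,\,i,\,s_1+\cdots+s_i)\ \ (0\leq i<m),\qquad
u_m=(0,1,s_m).
$$
Each $\sigma_j$ is a basis of $\ZZ^3$. The forms $h_{m+1}$ and $h_0$ are
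the first two coordinates, and $h_j(0,Y,Z)=Z-s_jY$ for $1\leq j\leq m$.
Since the slopes increase, $h_j$ is a positive integer at every vertex
outside $\rho_j$, and $h_m(u_i)\geq s_m-s_{m-1}$ for $i\leq m-2$. The
projections of $u_0,\ldots,u_m$ along $v$ subdivide the positive quadrant
into unimodular cones. Hence the $\sigma_j$ form a unimodular
triangulation of the cone $C=\{h_0\geq0,\ldots,h_{m+1}\geq0\}$.
\end{exmp}

Given a positive integer $N$, we set $N_m:=N$ and $N_j:=1$ for $j\neq m$.

\begin{dfn}\label{system}
A {\it system} in the unknown vectors $X_1,X_2,\ldots$ is a finite list of
equations
$$
h_j\Bigl(X_i-\sum_{l<i}\lambda_lX_l\Bigr)\ =\ b\,N_j,
$$
with at most one equation for each pair $(i,j)$. The integers $\lambda_l$
and $b$ depend on the equation but not on $N$.
\end{dfn}

\begin{prop}\label{arith}
For each recursively enumerable set $R$ there are $m$ and a system with
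the following properties.

(a) If $N\in R$, then the system has a solution in $\ZZ^3$ for a standard
frame with $s_m-s_{m-1}\geq N$.

(b) If the system has a solution for some frame, and all $h_j(X_i)$ lie in
$\ZZ[1/2]$, then $N\in R$.
\end{prop}

\begin{proof}
We first remove denominators by a device from \cite{Rob}. By the
three-square theorem, a nonnegative integer is a sum of three squares
unless it has the form $4^a(8b+7)$. For $t\in\ZZ$ the number $7t^2+2$ is
congruent to $1$, $2$ or $6$ modulo $8$, so it is a sum of three squares.
For $t\in\ZZ[1/2]\setminus\ZZ$ it has the form $4^{-a}(8b+7)$, so it is
not a sum of three squares in $\ZZ[1/2]$. Let $P$ define $R$, and set
$$
f\ :=\ P(t_0,\ldots,t_r)^2+\sum_{i=0}^r(7t_i^2+2-a_i^2-b_i^2-c_i^2)^2 .
$$
If $N\in R$, then $f$ has an integer zero with $t_0=N$. If $f$ has a zero
over $\ZZ[1/2]$ with $t_0=N$, then $N\in R$.

Let $q$ be the number of variables of $f$, and put $m=2q+3$. Substitute
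$s_{2l+2}-2s_{2l+1}+s_{2l}$ for the $l$-th variable. Then $f$ and $t_0$
become polynomials $f(s)$ and $g(s)$ in $s_2,\ldots,s_{m-1}$. Any integer
values of the $q$ variables are attained by increasing integer slopes with
$s_1=0$ and $s_2=1$, and $s_m$ can be as large as we like.

We now write down the system. Every unknown is required to lie in the
plane $h_{m+1}=0$, which contains $v$. The first unknown $X_1$ satisfies
$$
h_0(X_1)=1,\qquad h_1(X_1)=0,\qquad h_2(X_1)=-1 .
$$
In any solution, $X_1$ and $v$ are then a basis of that plane. If we set
$s_j:=-h_j(X_1)$, then $s_1=0$, $s_2=1$, and
$$
h_0(YX_1+Zv)=Y,\qquad h_j(YX_1+Zv)=Z-s_jY\quad(1\leq j\leq m).
$$
The second unknown satisfies $h_0(X_2)=0$ and $h_1(X_2)=1$. Given an
unknown $X$ and an index $j$, we may introduce $X'$ and $X''$ with
$$
h_1(X'-X)=h_2(X')=0,\qquad h_0(X''-X')=h_j(X'')=0 .
$$
These equations determine $X'$ and $X''$, and $h_1(X'')=s_jh_1(X)$.
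Starting from $X_2$, we obtain for every monomial in $f(s)$ or $g(s)$ an
unknown whose height $h_1$ is that monomial. Hence we may introduce $V_f$
and $V_g$, with one equation on each of the sides $\rho_0$ and $\rho_1$,
so that $V_f=f(s)\,v$ and $V_g=g(s)\,v$. The last two equations are
$h_2(V_f)=0$ and $h_m(V_g)=N$. They say that $f(s)=0$ and $g(s)=N$.

This proves (b), because $s_j=-h_j(X_1)\in\ZZ[1/2]$. For (a) take
$X_1=(0,1,0)$; all the other unknowns are then integer vectors.
\end{proof}

\section{Undecidability in Dimension Three}

The purpose of this section is to prove Theorem~\ref{universal}. We attach
a triangle to each side of the disk, and we let the standard monomials
change as we cross that side. Comparing the two sets of standard monomials
will impose the equations of a system. The comparison yields only an
equality of multisets, so we need the following lemma. It is a weak form
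of the unlabeled sensing theorem of Unnikrishnan, Haghighatshoar and
Vetterli \cite{UHV}.

\begin{lem}\label{sensing}
Every Zariski dense subset of an affine space over $\QQ$ contains a finite
set $T$ such that two affine functions with the same multiset of values on
$T$ are equal.
\end{lem}

\begin{proof}
Let $q$ be the dimension; the case $q=0$ is trivial. Choose $7q+4$ points
such that any $q+1$ of them are affinely independent, and such that any
$2q+1$ disjoint ordered pairs of them are affinely independent in the
product of the space with itself. These are nonempty Zariski open
conditions. Suppose that $g(\mu)=g'(\pi\mu)$ for all $\mu\in T$, where
$\pi$ is a permutation of $T$. If $\pi$ has $q+1$ fixed points, then
$g=g'$. Otherwise $\pi$ moves at least $6q+4$ points, and its cycles
contain $2q+1$ disjoint pairs $(\mu,\pi\mu)$. Then $g(\mu)-g'(\nu)$
vanishes identically, so $g$ and $g'$ are the same constant.
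\end{proof}

Fix the system of Proposition~\ref{arith}. Let $E$ be the free abelian
group with a basis element $e_i$ for each unknown and a basis element
$\varepsilon_j$ for each side. Let $E_j\subset E$ be generated by the
vectors $e_i-\sum\lambda_le_l-b\,\varepsilon_j$, one for each equation on
the side $\rho_j$. The equations are triangular, so there is a linear form
$\theta_j:E\to\ZZ$ with $\theta_j(E_j)=0$ and $\theta_j(\varepsilon_j)=1$.
The points of $\varepsilon_j+E_j$ with positive $\varepsilon_j$-coordinate
are Zariski dense in their affine span. Choose a set $T_j$ of such points
as in Lemma~\ref{sensing}, and let $T$ be the union of the disjoint sets
$T_j$.

The next lemma turns the elements of $T$ into pairs of monomials.

\begin{lem}\label{artinian}
There are a split injection $\ell:E\to\ZZ^g$ with $\ell(T)\subset\NN^g$, a
power $D$ of two, and a finite set of variables including
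$z_1,\ldots,z_g,z'_1,\ldots,z'_g$, each having a residue $\chi\in\ZZ/D$
and a positive rational weight $\omega$, with the following properties.
Extend $\chi$ and $\omega$ additively to Laurent monomials, and set
$\alpha_\mu:=z^{\ell(\mu)}$ and $\beta_\mu:=z'^{\,\ell(\mu)}$ for
$\mu\in T$.

(a) Both $\chi$ and $\omega$ vanish on $z^{\ell(\nu)}/z'^{\,\ell(\nu)}$
for all $\nu\in E$.

(b) The monomials of least weight in their residue class form a set $O^+$
which is closed under division, and in which all $\alpha_\mu$ and
$\beta_\mu$ are maximal.

(c) Each residue class contains exactly one element of $O^+$, except for
$\#T$ classes, each of which contains exactly a pair
$\alpha_\mu,\beta_\mu$.
\end{lem}

\begin{proof}
The cone $\Gamma$ spanned by $T$ is pointed, since the sum of the
$\varepsilon$-coordinates is positive on $T$. Let the coordinates of
$\ell$ generate the semigroup of integer linear forms which are
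nonnegative on $\Gamma$. They generate the dual of $E$, so $\ell$ is a
split injection, and $\ell^{-1}(\NN^g)=\Gamma\cap E$. Suppose that
$\mu\in T_j$ is a sum of two elements of $\Gamma\cap E$. The other
$\varepsilon$-coordinates show that both summands lie in the cone spanned
by $T_j$. As $\theta_j=1$ on $T_j$, one of the summands is zero.

Call two monomials in $z,z'$ {\it congruent} if their quotient is
$z^{\ell(\nu)}/z'^{\,\ell(\nu)}$ for some $\nu\in E$. Congruent monomials
have the same total degree. A monomial congruent to $\alpha_\mu$ has the
form $z^{\ell(\mu-\nu)}z'^{\,\ell(\nu)}$ with $\nu,\mu-\nu\in\Gamma$, so
it is $\alpha_\mu$ or $\beta_\mu$. These two are coprime. It follows that
a proper divisor of either is congruent to no other monomial. Let $O_0$ be
the set of divisors of all the $\alpha_\mu$ and $\beta_\mu$. It is a union
of congruence classes, and the $\alpha_\mu$ and $\beta_\mu$ are maximal in
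it. Let $\delta$ be the largest total degree in $O_0$.

The congruence classes of Laurent monomials form a free abelian group.
Choose a homomorphism from this group to $\ZZ$ which separates the classes
of monomials of total degree at most $\delta$. Let $\chi$ be its reduction
modulo a power $D$ of two, so large that $\chi$ still separates them. For
$a\in\ZZ/D$ let $d(a)$ be the least total degree of a monomial in $z,z'$
of residue $a$, or $\delta+1$ if there is none of total degree at most
$\delta$. For every $a\notin\chi(O_0)$ we add a variable $y_a$ of residue
$a$. The $z_i$ and $z'_i$ get weight $1$, and $y_a$ gets weight
$d(a)-\epsilon\,d(a)^2$, where $\epsilon=(\delta+2)^{-2}$.

We claim that $O^+$ consists of $O_0$ and the variables $y_a$; this
implies (b) and (c). Define the {\it size} of a monomial by giving $z_i$
and $z_i'$ size $1$ and $y_a$ size $d(a)$. In a monomial of size at most
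$\delta$, each $y_a$ can be replaced by a monomial in $z,z'$ of the same
size and residue. So all monomials of residue $a$ have size at least
$d(a)$. Those of larger size have weight at least
$(1-\epsilon(\delta+1))(d(a)+1)>d(a)$, and we may discard them. If
$a\notin\chi(O_0)$, then $y_a$ is the unique lightest monomial of size
$d(a)$ and residue $a$, because squaring is strictly superadditive. If
$a\in\chi(O_0)$, then the replacement turns a monomial of size $d(a)$ and
residue $a$ into an element of $O_0$. All its divisors have residues in
$\chi(O_0)$, so no $y$-variable was present.
\end{proof}

We call the variables of Lemma~\ref{artinian} {\it nilpotent}, and we set
$$
O:=O^+\setminus\{\beta_\mu\mid\mu\in T\},\qquad
O_j:=\bigl(O\setminus\{\alpha_\mu\mid\mu\in T_j\}\bigr)\cup
\{\beta_\mu\mid\mu\in T_j\}.
$$
Each of these sets is closed under division and has $D$ elements. Let $S$
be the polynomial ring in the nilpotent variables and the {\it ray
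variables} $v,u_0,\ldots,u_m,p_0,\ldots,p_{m+1}$. Put
$\tau_j:=\rho_j\cup\{p_j\}$. A monomial is {\it basic} if it is supported
on one of the triangles $\sigma_j$.

\begin{dfn}\label{MN}
Let $M_N\subset S$ be the monomial ideal whose standard monomials are

(i) $\gamma\,x$, where $\gamma\in O$ and $x$ is basic;

(ii) $\gamma\,w_j^a\,x$, where $0\leq j\leq m+1$, $\gamma\in O_j$,
$0\leq a<N_j$, and $x$ is supported on $\tau_j$.
\end{dfn}

This list is closed under division, and the facets of $V(M_N)$ are the
$\sigma_j$ and the $\tau_j$. Let $J$ be the ideal defined in the same way
but with no bound on $a$ for $j=m$. Then $M_N=J+v^NJ'$ with
$J'=\<p_m,\ \beta_\mu\mid\mu\in T_m\>$.

\begin{lem}\label{CM}
The ring $S/M_N$ is Cohen-Macaulay of dimension three.
\end{lem}

\begin{proof}
Regard $S/M_N$ as a finite module over the polynomial ring in the ray
variables. It is a direct sum, indexed by $\gamma\in O^+$. If
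$\gamma=\beta_\mu$ with $\mu\in T_j$, then the summand is
$k[\tau_j,w_j]/\<w_j^{N_j}\>$. If $\gamma\in O$, then the monomials
divisible by some $p_j$ span a direct sum of modules of this kind, and the
quotient is the Stanley-Reisner ring of the disk. All these modules are
Cohen-Macaulay of dimension three.
\end{proof}

\begin{prop}\label{forward}
If $M_N$ is realizable, possibly after adjoining new variables, then
$N\in R$.
\end{prop}

\begin{proof}
New variables lie in every facet. If there are any, we add them to all the
faces used below and divide $G$ by their degrees. In either case $G$ has
rank three, and the degrees of $v,u_0,\ldots,u_m$ form a frame in
$G\otimes\QQ$. By Lemma~\ref{basic}(c), $\ZZ\sigma_j$ has index $D$ in $G$
and $\ZZ\tau_j$ has index $N_jD$. So all heights take values in $\ZZ[1/2]$
on $G$. Adjacent facets lie on opposite sides of their common edge, whence
$h_j(\bar p_j)=-N_j$.

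Fix a side $\rho_j$, and write $h(\gamma)$ for $h_j(\bar\gamma)$. The
group $G/\ZZ\rho_j$ has rank one, and it contains degrees of variables
with heights of both signs. Hence it is the image of $\NN^n$. By
Lemma~\ref{basic}(c), it is in bijection with the set of monomials
$$
\gamma\,w_j^a\quad(\gamma\in O,\ a\geq0)\qquad\text{and}\qquad
\gamma\,w_j^a\,p_j^b\quad(\gamma\in O_j,\ 0\leq a<N_j,\ b\geq0).
$$
Let $n(t)$ be the number of elements of height $t$ in this group.
Translation by $\bar w_j$ shows that $n(t)=n(t-1)$. On the other hand,
each $\gamma\in O\cap O_j$ contributes one monomial of each height in
$h(\gamma)+\ZZ$. For $\mu\in T_j$, the monomial $\alpha_\mu$ contributes
the heights in $h(\alpha_\mu)+\NN$, and $\beta_\mu$ contributes those in
$h(\beta_\mu)+N_j-1-\NN$. Therefore
$$
0=n(t)-n(t-1)=\#\{\mu\in T_j\mid h(\alpha_\mu)=t\}
-\#\{\mu\in T_j\mid h(\beta_\mu)+N_j=t\}.
$$
Both $h(\alpha_\mu)$ and $h(\beta_\mu)+N_j$ are affine functions of $\mu$.
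By Lemma~\ref{sensing}, they agree on all of $\varepsilon_j+E_j$.

Let $X(\nu)\in G$ be the degree of $z^{\ell(\nu)}/z'^{\,\ell(\nu)}$ for
$\nu\in E$. We have shown that $h_j(X(\varepsilon_j))=N_j$ and
$h_j(X(E_j))=0$ for every $j$. Thus the vectors $X(e_i)$ solve the system,
and Proposition~\ref{arith}(b) gives $N\in R$.
\end{proof}

\begin{prop}\label{backward}
If $N\in R$, then $M_N$ is an initial ideal of a toric ideal.
\end{prop}

\begin{proof}
Take a standard frame and an integer solution $X_i$ as in
Proposition~\ref{arith}(a). We shall assign a degree in $\QQ^3$ to each
variable. For $v,u_0,\ldots,u_m$ we use the frame.

Let $b_j$ be the sum of the two vectors in $\rho_j$. Then $h_j(b_j)=0$ and
$h_l(b_j)>0$ for $l\neq j$. Define $X:E\to\ZZ^3$ by $X(e_i)=X_i$ and
$X(\varepsilon_j)=N_jw_j-B\,b_j$, and put $\phi_\mu:=-X(\mu)$. The points
of $T_j$ have positive $\varepsilon_j$-coordinate. So for a large integer
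$B$,
\begin{equation}\label{phi}
h_j(\phi_\mu)=-N_j\quad\text{and}\quad h_l(\phi_\mu)\geq N\qquad
\text{for } \mu\in T_j,\ l\neq j .
\end{equation}
Set $\bar p_j:=-N_jw_j+B'b_j$, where $B'$ is so large that
$\bar p_j-\phi_\mu\in\NN\rho_j$ for all $\mu\in T_j$. Then $\bar p_j$ also
satisfies \eqref{phi}.

The Laurent monomials $z^{\ell(\nu)}/z'^{\,\ell(\nu)}$ form a direct
summand of the group of Laurent monomials in the nilpotent variables, and
$\chi$ vanishes on this summand. So there is a homomorphism $X'$ from that
group to $\QQ^3$ which sends $z^{\ell(\nu)}/z'^{\,\ell(\nu)}$ to $X(\nu)$
and satisfies $X'(\gamma)\equiv\chi(\gamma)\,v/D$ modulo $\ZZ^3$. Choose
an interior lattice point $q$ of $C$, and set
$$
\bar\gamma\ :=\ X'(\gamma)+B''\omega(\gamma)\,q ,
$$
where $B''$ is a large common denominator of the weights. Then
$\bar\beta_\mu-\bar\alpha_\mu=\phi_\mu$, and all nilpotent variables have
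degrees in the interior of $C$. The form $h_0+\cdots+h_{m+1}$ is positive
on the degrees of all variables. Hence the relations among these degrees
form a lattice $\LL$ without nonzero nonnegative vectors, and $I_\LL$ is
toric.

Compare monomials first by this positive grading, then by the weight
$\omega$ of their nilpotent part, then by their total degree in the $p_j$,
then by their total degree in the $z_i'$, and finally lexicographically
with $u_0>u_1>\cdots>u_m$ as the largest variables. Every monomial of
$M_N$ is divisible by one of the following:

(1) a minimal monomial $\gamma\notin O^+$ in the nilpotent variables;

(2) $u_iu_l$ with $l\geq i+2$;

(3) $p_jx$ or $\beta_\mu x$, where $\mu\in T_j$, and $x$ is either
$w_j^{N_j}$ or a ray variable outside $\tau_j\cup\{w_j\}$;

(4) $\alpha_\mu p_j$ with $\mu\in T_j$.

\noindent We check that each of these has the same degree as a smaller
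monomial. Recall that every lattice point of $C$ is the degree of a unique
basic monomial. In (1), let $\gamma'\in O$ have the same residue as
$\gamma$. Then $\omega(\gamma')<\omega(\gamma)$, so
$\bar\gamma-\bar\gamma'\in C\cap\ZZ^3$ for large $B''$, and we take
$\gamma'$ times a basic monomial. In (2), the basic monomial of the same
degree involves none of $u_0,\ldots,u_i$. In (3), we have
$h_j(\bar x)\geq N_j$ and $h_l(\bar x)\geq-N$ for all $l$, by
Example~\ref{standard} and \eqref{phi}. Hence $\bar p_j+\bar x$ and
$\phi_\mu+\bar x$ lie in $C$. So we can replace $p_jx$ by a basic
monomial, and $\beta_\mu x$ by $\alpha_\mu$ times a basic monomial. In
(4), we take $\beta_\mu$ times a monomial on $\rho_j$. This shows that
$M_N\subseteq\init(I_\LL)$.

It remains to prove that standard monomials $\gamma x$ and $\gamma'x'$ of
the same degree are equal, where $x$ and $x'$ denote their parts in the
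ray variables. Reducing modulo $\ZZ^3$ gives $\chi(\gamma)=\chi(\gamma')$.
Suppose that $\gamma=\alpha_\mu$ and $\gamma'=\beta_\mu$ with
$\mu\in T_j$. Then $p_j$ does not divide $x$, so $h_j(\bar x)\geq0$. But
$h_j(\bar x)=h_j(\phi_\mu+\bar x')\leq-N_j+(N_j-1)$, a contradiction.
Hence $\gamma=\gamma'$ and $\bar x=\bar x'$. If $x$ is basic, then
$\bar x\in C$. Otherwise $x$ is $w_j^ap_j^b$ times a monomial on $\rho_j$,
with $a<N_j$ and $b\geq1$, and $h_j(\bar x)=a-bN_j$ is the only negative
height of $\bar x$. In both cases $\bar x$ determines $x$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{universal}.} Combine Lemma~\ref{CM}
with Propositions~\ref{forward} and~\ref{backward}. A toric realization
extends to new variables by adding zero coordinates to $\LL$. \qed

\section{A Criterion in Dimension Two}

In this section $M$ has dimension two, and the notation of the last two
sections is no longer in force. By Lemma~\ref{basic}(b), we may assume
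that $V(M)$ is a path with vertices $u_0,\ldots,u_m$ and edges
$\sigma_j=\{u_{j-1},u_j\}$. The other variables, denoted by $z$, are
nilpotent modulo $M$. We also write $u_j$ for the degree of this variable.
Set
$$
O_j:=O_{\sigma_j}(M),\qquad d_j:=\#O_j,\qquad D:=d_1\cdots d_m .
$$

Recall from \cite{STV} that a {\it standard pair} $(\gamma,\tau)$, with
{\it root} $\gamma\in O_\tau(M)$, is one for which the set of monomials in
$\gamma\cdot k[\tau]$ is maximal under inclusion. We identify the pair
with this set. The standard pairs are finite in number, they can be
computed, and they cover the standard monomials. We call a standard pair a
{\it sector}, a {\it row} or a {\it point} according as $\#\tau$ is $2$,
$1$ or $0$.

The letter $K$ denotes a positive constant which can be computed from $M$
alone and may grow from one occurrence to the next. A quantity is {\it
bounded} if its absolute value is at most $K$.

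If $G$ has rank two, then it carries an alternating form $[\,\cdot\,,\cdot\,]$,
unique up to sign, such that $|[a,b]|$ is the index of $\ZZ a+\ZZ b$ for
independent $a,b$. It is the determinant modulo torsion, multiplied by the
order of the torsion subgroup.

\begin{dfn}
A lattice $\LL$ is {\it admissible} if $G$ has rank two, all degrees of
variables lie in the cone $C$ spanned by $u_0$ and $u_m$, and the sign can
be chosen so that $[u_i,u_j]>0$ for $i<j$ and $[u_{j-1},u_j]=d_j$ for all
$j$.
\end{dfn}

Every lattice which realizes $M$ is admissible, by Lemma~\ref{basic}. For
admissible $\LL$ we have $DG\subseteq\ZZ\sigma_j$ for all $j$. So each
element of $DG$ lying in $C$ is the degree of a monomial in the $u_j$. Put
$c_j:=[u_{j-1},u_{j+1}]$ for $0<j<m$, and $c_0:=c_m:=\infty$. Let
$\ee_j,\ee_z\in\ZZ^n$ be the unit vectors of the variables $u_j$ and $z$.
By Cramer's rule, $\LL$ contains the vectors
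\begin{equation}\label{rj}
\rr_j\ :=\ d_{j+1}\ee_{j-1}-c_j\ee_j+d_j\ee_{j+1}\qquad(0<j<m).
\end{equation}
We call $\vv\in\QQ^n$ {\it $K$-small} if its $z$-coordinates are at most
$K$, and its $u_j$-coordinates are at most $Kc_j$, in absolute value.

The numbers $c_j$ are not bounded. We shall see that small vectors
nevertheless suffice to test realizability, and that the relations among
them are linear in the $c_j$. The latter fact resembles the boundedness of
carries in Ostrowski numeration; compare \cite{HiT}.

Define linear forms $h_j:=[u_j,\cdot\,]$, $\xi:=h_0$ and $\eta:=-h_m$, and
set $\xi_j:=\xi(u_j)$, $\eta_j:=\eta(u_j)$ and $\Delta:=[u_0,u_m]$.
Reversing the path exchanges $\xi$ and $\eta$. The Pl\"ucker relation
gives
\begin{equation}\label{pluecker}
\Delta\,h_j=\eta_j\,\xi-\xi_j\,\eta\qquad\text{and}\qquad
\xi_{j+1}h_j=\xi_jh_{j+1}+d_{j+1}\xi .
\end{equation}

\begin{lem}\label{estimates}
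Let $\LL$ be admissible. Then $\xi_i\leq K\xi_j$ for $i\leq j$, and
$\xi_{j+1}\leq c_j\xi_j\leq K\xi_{j+1}$ for $0<j<m$. The symmetric
inequalities hold for $\eta$. Moreover $\xi_{j+1}\eta_j\leq K\Delta$ for
$j<m$.
\end{lem}

\begin{proof}
For $l\leq j<m$ put $t_l=[u_l,u_j]/[u_l,u_{j+1}]$. Then $t_j=0$ and
$$
t_{l-1}-t_l=\frac{d_l\,d_{j+1}}{[u_{l-1},u_{j+1}]\,[u_l,u_{j+1}]}\leq D^2 .
$$
So $\xi_j/\xi_{j+1}=t_0\leq mD^2$, which gives the first inequality. The
second follows from $c_j\xi_j=d_{j+1}\xi_{j-1}+d_j\xi_{j+1}$. The last is
clear for $j=0$, and for $j>0$ we have
$$
\frac{\eta_j}{\xi_j}
=\sum_{l=j}^{m-1}\Bigl(\frac{\eta_l}{\xi_l}-\frac{\eta_{l+1}}{\xi_{l+1}}\Bigr)
=\sum_{l=j}^{m-1}\frac{\Delta\,d_{l+1}}{\xi_l\,\xi_{l+1}}
\leq\frac{K\Delta}{\xi_j\,\xi_{j+1}} . \qedhere
$$
\end{proof}

The next lemma is a case of a result of Valk and Jantzen \cite{VJ}.

\begin{lem}\label{dickson}
Let $\UU\subseteq\RR_{\geq0}^r$ be a semialgebraic set defined over $\QQ$
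which is closed under increasing coordinates. One can compute an integer
$B$ such that a point of $\NN^r$ lies in $\UU$ if and only if its
coordinatewise minimum with $B$ does.
\end{lem}

\begin{proof}
Every large $B$ works, by Dickson's lemma. A given $B$ fails if and only
if some point of $\{0,\ldots,B\}^r\setminus\UU$ can be moved into $\UU$ by
increasing those of its coordinates which equal $B$. It makes no
difference whether the increments are real or integral, so this is
decidable by Tarski's theorem.
\end{proof}

We now parametrize the admissible lattices. Suppose that a monomial has
$u_j$-exponent at least $c_j$. Adding $\rr_j$ to its exponent vector gives
another monomial of the same degree. This process stops, because the
$\rr_j$ are linearly independent and there are finitely many monomials of
each degree. We call the result {\it reduced}. For each $z$, the element
$D\bar z$ is therefore the degree of a reduced monomial in the $u_j$. Let
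$\aa_z\neq0$ be its exponent vector, and set $\rr_z:=D\ee_z-\aa_z$. The
$\rr_j$ and $\rr_z$ form a basis of $\LL\otimes\QQ$. From now on, {\it
coordinates} of vectors in $\LL\otimes\QQ$ refer to this basis.

\begin{lem}\label{presburger}
(a) The coordinates of the elements of an admissible lattice form a group
$H$ with $\ZZ^{n-2}\subseteq H\subseteq D^{-2}\ZZ^{n-2}$.

(b) For each such $H$, one can write down a Presburger formula for the set
of parameters $(c_j,\aa_z)$ which define an admissible lattice. The same
holds if $G$ is required to be torsion free.

(c) For every $K$, the coordinates of the $K$-small vectors in
$\LL\otimes\QQ$ are bounded in terms of $M$ and $K$ by a computable
constant.

(d) There are bounded positive integers $b_j$ such that $\sum b_j\rr_j$
has nonpositive entries at $u_1,\ldots,u_{m-1}$.
\end{lem}

\begin{proof}
Let $\vv=\sum_jk_j\rr_j$ have the entry $v_i$ at $u_i$. Then
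\begin{equation}\label{green}
d_jd_{j+1}k_j\ =\ \sum_{i<j}v_i\,[u_i,u_j]\ =\
-\frac1\Delta\sum_{0<i<m}\xi_{\min(i,j)}\,\eta_{\max(i,j)}\,v_i .
\end{equation}
The first equality is checked on the $\rr_l$. The second follows from
\eqref{pluecker} and $\sum_i v_i\eta_i=0$. Now let $\vv\in\LL$ be
arbitrary. Its coordinate at $\rr_z$ is $v_z/D$, and
$D\vv-\sum v_z\rr_z$ is an integer vector to which \eqref{green} applies.
This proves (a). By Lemma~\ref{estimates}, we have
$c_i\,\xi_{\min(i,j)}\eta_{\max(i,j)}\leq K\Delta$. Since the $\rr_z$ are
small, this proves (c).

For (d), take real $k_j$ with $v_i=-2Dc_i$ for $0<i<m$. They are positive
and bounded by \eqref{green}. Rounding them up raises each $v_i$ by at
most $2D$.

For (b), let the $c_j$ be positive integers, and let the $\aa_z$ be
nonzero reduced exponent vectors in the $u_j$. These are linear
conditions. Congruences express that the combinations of the $\rr_j$ and
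$\rr_z$ with coefficients in $H$ are integer vectors. The minor of the
basis complementary to $\sigma_1$ is triangular and does not involve the
parameters. So the condition $[u_0,u_1]=d_1$ depends only on $H$, and it
implies $[u_{j-1},u_j]=d_j$ for all $j$ by \eqref{rj}. The remaining
requirement is $\xi_j>0$ for all $j>0$. It is semialgebraic in the $c_j$,
and it is preserved when they increase, because
$$
\xi_{j+1}/\xi_j=(c_j-d_{j+1}\,\xi_{j-1}/\xi_j)/d_j .
$$
Thus Lemma~\ref{dickson} turns it into a Presburger formula. Finally, the
order of the torsion of $G$ divides $D$. So $G$ is torsion free if and
only if no vector with coordinates in $D^{-1}H\setminus H$ is integral,
which is again a matter of congruences.
\end{proof}

The main geometric fact is that, in each coset of $DG$, the sectors nearly
form a translate of the fan spanned by the $u_j$.

\begin{lem}\label{center}
Let $\LL$ be admissible, and suppose that $M\subseteq M':=\init(I_\LL)$.
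Then all monomials in the sectors of $M$ are standard for $M'$. For a
coset $\CC$ of $DG$, let $\gamma_j\in O_j$ be the unique root with
$\CC\subseteq\bar\gamma_j+\ZZ\sigma_j$. There is a point
$\Omega\in G\otimes\RR$, the {\rm center} of $\CC$, such that:

(a) $\xi(b-\Omega)\geq-K$ and $\eta(b-\Omega)\geq-K$ whenever $b\in\CC$ is
the degree of a monomial;

(b) $\bar\gamma_j-\Omega$ is a combination of $u_{j-1}$ and $u_j$ with
bounded coefficients.
\end{lem}

\begin{proof}
The complex $V(M')\subseteq V(M)$ triangulates $C$, so it equals $V(M)$.
The set $O_{\sigma_j}(M')\subseteq O_j$ has $d_j$ elements by
Lemma~\ref{basic}(c), so it equals $O_j$. This proves the first assertion
and shows that $\gamma_j$ is well defined. Note also that the degree of
any monomial occurs in some standard pair of $M$.

By a {\it half-line} we mean a set $b+\NN Du_j\subset\CC$ consisting of
degrees of monomials. It lies in one level set of $h_j$. A standard pair
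whose face omits $u_j$ has finitely many monomials at each level. So a
half-line meets either a row with face $\{u_j\}$ or one of the sectors
$(\gamma_j,\sigma_j)$ and $(\gamma_{j+1},\sigma_{j+1})$, where these
exist. The two sectors lie at levels $h_j\leq h_j(\bar\gamma_j)$ and
$h_j\geq h_j(\bar\gamma_{j+1})$ respectively, and a row lies at a single
level. Hence only boundedly many of the other levels contain a half-line.

Define $\Omega$ by $\xi(\Omega)=\xi(\bar\gamma_1)$ and
$\eta(\Omega)=\eta(\bar\gamma_m)$. The half-lines
$b+\lambda Du_1+\NN Du_0$ with $\lambda\in\NN$ give the first inequality
in (a), and the second is symmetric.

For $0<j<m$ we claim that $h_j(\bar\gamma_{j+1}-\bar\gamma_j)$ is bounded.
Since $u_j$ is interior to $C$, every level which meets $\CC$ contains a
half-line, and consecutive such levels are a bounded distance apart. This
gives the upper bound. If the quantity were very negative, then the two
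sectors would contain monomials of equal degree, the second with a large
exponent of $u_{j+1}$. These would be distinct standard monomials of $M'$,
which is impossible.

Adding bounded nonnegative multiples of $u_j$ and $u_{j+1}$ moves
$\bar\gamma_{j+1}$ into $\CC$. So
$\xi(\bar\gamma_{j+1}-\Omega)\geq-K\xi_{j+1}$ by (a) and
Lemma~\ref{estimates}. Now \eqref{pluecker} and the claim yield
$$
h_j(\bar\gamma_j-\Omega)\ \geq\
\frac{\xi_j}{\xi_{j+1}}\,h_{j+1}(\bar\gamma_{j+1}-\Omega)-K
\qquad(0<j<m).
$$
As $h_m(\bar\gamma_m-\Omega)=0$ and the ratios are bounded, descending
induction gives $h_j(\bar\gamma_j-\Omega)\geq-K$. By symmetry,
$h_j(\bar\gamma_{j+1}-\Omega)\leq K$ for $j<m$. Together with the claim
and the definition of $\Omega$, this bounds both $h_{j-1}$ and $h_j$ on
$\bar\gamma_j-\Omega$.
\end{proof}

Put $u'_j:=u_{j+1}$ for $j<m$ and $u'_m:=u_{m-1}$. Let
$\xx^{\mm_1},\ldots,\xx^{\mm_r}$ be the minimal generators of $M$.

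\begin{thm}\label{criterion}
One can compute constants $K_1,K_2,K_3$ from $M$ such that an admissible
lattice $\LL$ realizes $M$ if and only if the following three conditions
hold.

(A) There are $\ttt_i\in\NN^n$ such that the $\mm_i-\ttt_i$ are
$K_1$-small vectors of $\LL$, and some linear form is positive on all of
them.

(B) For every row or point $(\gamma,\tau)$ there are an index $j$ with
$\tau\subseteq\{u_j\}$, a root $\gamma'$ of a sector with face
$\{u_j,u_j'\}$, and integers $|a|\leq K_2$ and $|t|\leq K_2c_j$, such that
$\bar\gamma=\bar\gamma'+au_j'+tu_j$.

(C) No two distinct standard monomials of $M$ differ by a $K_3$-small
vector of $\LL$.
\end{thm}

\begin{proof}
Call a vector of $G\otimes\RR$ {\it $j$-local} if it equals $au_j'+tu_j$
with $|a|\leq K$ and $|t|\leq Kc_j$. By \eqref{rj}, both neighbors of
$u_j$ on the path are $j$-local. In the situation of Lemma~\ref{center},
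so are $\bar\gamma_j-\Omega$ and $\bar\gamma_{j+1}-\Omega$. Up to the
value of the constant, (B) then says that $\bar\gamma-\Omega$ is
$j$-local, where $\Omega$ is the center of the coset of $\bar\gamma$.

Suppose first that $\LL$ realizes $M$. Then (C) holds for every $K_3$.

{\it Necessity of (A).} Let $\xx^{\ttt_i^*}$ be the standard monomial of
the same degree as $\xx^{\mm_i}$. Its $z$-exponents are bounded. Reducing
it gives a vector $\ttt_i^0=\ttt_i^*+\sum_jn_{ij}\rr_j\geq0$ with
$n_{ij}\in\NN$. Then $\mm_i-\ttt_i^0$ is small, so by
Lemma~\ref{presburger} its coordinates range over a computable finite set.
Let $\UU$ be the set of nonnegative real matrices $(n'_{ij})$ for which
some linear form is positive on all $\rr_j$ and on all the vectors
$\mm_i-\ttt_i^0+\sum_jn'_{ij}\rr_j$. This set depends only on those
coordinates, and it is closed under increasing entries. A weight which
defines $M$ shows that $(n_{ij})\in\UU$; it is positive on $\rr_j$ because
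$u_j^{c_j}$ is standard. By Lemma~\ref{dickson} there is a bounded $B$
such that the matrix
$$
n'_{ij}:=\min(n_{ij},\,Bb_j)
$$
lies in $\UU$, where the $b_j$ are as in Lemma~\ref{presburger}(d). Put
$$
\ttt_i:=\ttt_i^0-\sum_jn'_{ij}\rr_j=\ttt_i^*+\sum_j(n_{ij}-n'_{ij})\rr_j .
$$
If $n'_{ij}=n_{ij}$, or if $j\in\{0,m\}$, then the second expression shows
that the entry of $\ttt_i$ at $u_j$ is nonnegative. If $n'_{ij}=Bb_j$,
then the first expression does, by the choice of the $b_j$. The vectors
$\mm_i-\ttt_i$ are small, so (A) holds.

{\it Necessity of (B).} Let $(\gamma,\tau)$ be a row or a point, and let
$\CC$ be the coset of $b:=\bar\gamma$. We first find $j$ with
$\tau\subseteq\{u_j\}$ such that $h_j(b-\Omega)$ is bounded. Suppose that
$\tau=\{u_j\}$ and $h_j(b-\Omega)$ is large and positive. Then $j<m$ by
Lemma~\ref{center}(a), and $\gamma u_j^e$ has the same degree as a
monomial in the sector $(\gamma_{j+1},\sigma_{j+1})$ for large $e$. The
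two monomials are equal, so the row lies in the sector, contrary to its
maximality. Large negative values are excluded in the same way. Suppose
next that $\tau=\emptyset$ and all $|h_j(b-\Omega)|$ are large. The first
of these values is positive and the last is negative, by
Lemma~\ref{center}(a). At a change of sign from $j-1$ to $j$, part (b) of
that lemma puts $\gamma$ in the sector $(\gamma_j,\sigma_j)$. This is
again a contradiction.

If $j\in\{0,m\}$ we are done. Otherwise write $b-\Omega=au_{j+1}+tu_j$
with $a$ bounded. From $\xi(b-\Omega)\geq-K$ and $\xi_{j+1}\leq c_j\xi_j$
we get $t\geq-Kc_j$. Assume that $t/c_j$ is large, and consider the points
$b_\lambda:=b-\lambda Du_j$, where $\lambda$ runs from $1$ to one more
than the number of standard pairs. Each $b_\lambda$ is the degree of a
monomial. Indeed, take a monomial of $(\gamma_j,\sigma_j)$ with bounded
exponents and degree in $\CC$; subtracting its degree from $b_\lambda$
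leaves an element of $DG$ which lies in $C$.

No $b_\lambda$ occurs in a standard pair whose face contains $u_j$.
Otherwise $\gamma$ would lie in that pair and be divisible by $u_j$, which
is impossible for the root of a point or of a row with face $\{u_j\}$.

Nor does $b_\lambda$ occur in a sector with face $\sigma_i$ for
$i\geq j+2$. Since $h_{j+1}(b_\lambda-\Omega)=-(t-\lambda D)d_{j+1}$, it
suffices to show that $h_{j+1}(p-\Omega)\geq-K$ for all degrees $p\in\CC$
in such a sector. Reducing the exponents of $u_{i-1}$ and $u_i$ modulo $D$
does not increase $h_{j+1}$. So we may assume that $p-\Omega$ is a
combination of $u_{i-1}$ and $u_i$ with bounded coefficients. Then
$\eta(p-\Omega)\leq K\eta_{j+1}$ and $\xi(p-\Omega)\geq-K$. Hence
\eqref{pluecker} and Lemma~\ref{estimates} give
$$
\Delta\,h_{j+1}(p-\Omega)\ \geq\ -K\eta_{j+1}-K\xi_{j+1}\eta_{j+1}\ \geq\
-K\Delta .
$$
The sectors with $i<j$ are excluded symmetrically.

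The remaining standard pairs are points and rows in other directions, and
each accounts for at most one $b_\lambda$. This contradiction shows that
$t\leq Kc_j$, and it fixes $K_2$.

{\it Sufficiency.} Assume (A), (B) and (C), with $K_3$ large in terms of
$M$ and $K_2$. The ideal $I_\LL$ is positively graded, so (A) provides a
term order with $M\subseteq M':=\init(I_\LL)$. Thus Lemma~\ref{center}
applies, and no sector of $M$ meets $M'$. We must show the same for rows
and points.

Suppose that a row $(\gamma,\{u_j\})$ meets $M'$. For every large multiple
$e$ of $D$, the monomial $\gamma u_j^e$ has the same degree as a different
standard monomial of $M$. Infinitely many of these lie in one standard
pair $(\gamma',\tau')$, so $u_j\in\tau'$. Write one of them as
$\gamma'u_j^{e'}u^a$, where $u$ is a neighbor of $u_j$, and $a=0$ if the
pair is a row. Then $\bar\gamma-\bar\gamma'=(e'-e)u_j+au$. This vector is
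$j$-local. For a sector, this follows from (B) and Lemma~\ref{center}(b).
For a row, $\bar\gamma$ and $\bar\gamma'$ agree modulo $u_j$, so (B)
compares them with the same root. Hence $a$ is bounded and
$|e'-e|\leq Kc_j$. The two standard monomials differ by a small vector,
contrary to (C).

Finally let $(\gamma,\emptyset)$ be a point, and put $b=\bar\gamma$. By
(B), $b-\Omega$ is $j$-local for some $j$. So Lemma~\ref{estimates} gives
$\xi(b-\Omega)\leq K\xi_{j+1}$ if $j<m$, and
$\eta(b-\Omega)\leq K\eta_{j-1}$ if $j>0$. Consider the standard monomial
of $M'$ of degree $b$, and let $e_i$ be its exponent of $u_i$. Applying
Lemma~\ref{center}(a) to $b-D\lfloor e_i/D\rfloor u_i$, we find
$$
D\lfloor e_i/D\rfloor\,\xi_i\leq\xi(b-\Omega)+K\qquad\text{and}\qquad
D\lfloor e_i/D\rfloor\,\eta_i\leq\eta(b-\Omega)+K .
$$
By Lemma~\ref{estimates}, $e_i$ is bounded for $i\neq j$, and
$e_j\leq Kc_j$. The $z$-exponents are bounded because the monomial is
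standard for $M$. So it equals $\gamma$ by (C), and $\gamma\notin M'$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.} For $d\geq3$, apply
Theorem~\ref{universal} to an undecidable set $R$ and adjoin $d-3$
variables.

Let $d=2$. We treat separately each of the finitely many groups $H$ in
Lemma~\ref{presburger}(a). By part (c) of that lemma, the statement that
$\vv$ is a $K$-small vector of $\LL$ is a finite disjunction, over the
possible coordinates of $\vv$, of linear conditions on $\vv$ and the
parameters $(c_j,\aa_z)$. The existence of the linear form in (A) depends
only on these coordinates, and it is decided by linear programming. The
standard monomials of $M$ are defined by linear inequalities. Hence (A),
(B) and (C) are Presburger formulas in the parameters. By
Lemma~\ref{presburger}(b) and Theorem~\ref{criterion}, realizability and
toric realizability are Presburger sentences which can be computed from
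$M$. So both are decidable.

Let $d=1$. Then $\LL$ realizes $M$ if and only if $\LL\times\{0\}$
realizes the two-dimensional ideal $M\cdot S[x_{n+1}]$. It suffices to add
to the sentence above the linear condition that all $\rr_j$ and $\rr_z$
have last entry zero. \qed

\vskip 2mm

The ideals $M_N$ have very many variables, and they are far from being
generic in the sense of \cite{MSY}. This leaves two natural questions.

\begin{prob}
(i) What is the least number of variables in which realizability is
undecidable?

(ii) Is realizability decidable for generic monomial ideals?
\end{prob}

\end{document}
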